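\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem{algorithm}[result]{Algorithm}
\newtheorem{definition}[result]{Definition}
\newtheorem{theorem}[result]{Theorem}
\newtheorem{corollary}[result]{Corollary}
\newtheorem{lemma}[result]{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\Box$\par\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact Simulation of Multivariate Diffusions\\ in Finite Mean Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchet and Zhang (2020) showed that a smooth elliptic multivariate diffusion can be sampled exactly at a fixed time, by an algorithm whose mean running time is infinite. We show that finite mean running time can be achieved in every dimension, for a H\"older diffusion matrix and a measurable drift, under mild growth conditions. Given a geometric Foster-Lyapunov condition, the same is true of the equilibrium distribution, with no assumption of reversibility or monotonicity. The equilibrium algorithm couples the diffusion to the universal dominating queue of Kendall (2004).
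\end{abstract}

\section{Introduction}

Let $X$ be the diffusion in $\R^d$ with generator
\[
L=\tfrac12\tr\big(a(x)\nabla^2\big)+b(x)\cdot\nabla .
\]
Our standing assumptions are that $a$ is symmetric, positive definite and locally H\"older of exponent $\alpha\in(0,1]$, that $b$ is measurable and locally bounded, and that $X$ does not explode. The process is then unique in law and strong Markov (Stroock and Varadhan 1979, Chapters 7 and 10). We write $P_t$ for its transition kernel and $\sigma(x)$ for the Cholesky factor of $a(x)$, so that $a=\sigma\sigma^\top$.

\begin{definition}
An \emph{exact algorithm} for a probability law halts almost surely and returns a draw from that law. Its \emph{cost} is the number of elementary operations it performs. These are arithmetic, comparisons and elementary functions of real numbers; draws of uniform, Gaussian or Gamma variables; and evaluations of $a$, $b$, or the functions $h$ and $V$ below, at a point.
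\end{definition}

Beskos and Roberts (2005) introduced exact algorithms for diffusions, and their method was extended by Beskos, Papaspiliopoulos and Roberts (2006) and Chen and Huang (2013). It rests on Girsanov's formula, and so needs coordinates in which $a$ is constant. In general there are no such coordinates when $d\ge2$. Blanchet and Zhang (2020) gave the first exact algorithm for $X_T$ with general smooth uniformly elliptic coefficients, using rough paths, multilevel Monte Carlo and Bernoulli factories. Its mean cost is infinite, which leaves the problem of whether finite mean cost is possible. Unbiased \emph{estimators} of $\E f(X_T)$ are available (Bally and Kohatsu-Higa 2015; Andersson and Kohatsu-Higa 2017; Henry-Labord\`ere, Tan and Touzi 2017), but they carry signed weights and do not produce samples.

The equilibrium distribution presents a further difficulty, since a non-reversible diffusion usually has no explicit invariant density. Here too there are methods of unbiased estimation (Glynn and Rhee 2014), but we know of no general exact algorithm of finite mean cost.

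We solve both problems. The algorithms need to be told the scale on which the coefficients are nearly constant. Let $B=\{|z|<R\}$, where $R=R(d,\alpha)$ is fixed in Lemma~\ref{lem:kernels}.

\begin{definition}\label{def:step}
Coefficients $(a,b)$ are \emph{normalized} if, for $y,z\in B$,
\begin{equation}\label{eq:normal}
a(0)=I,\qquad \|a(z)-a(y)\|\le\tfrac12\big(|z-y|/R\big)^\alpha,\qquad |b(z)|\le 1/R .
\end{equation}
A measurable $h:\R^d\to(0,\infty)$ is a \emph{step size} for $X$ if $1/h$ is locally bounded and if, for every $x$ and for $s=h(x)$, the coefficients
\begin{equation}\label{eq:rescale}
\begin{split}
w&\mapsto\sigma(x)^{-1}a\big(x+\sqrt s\,\sigma(x)w\big)\sigma(x)^{-\top},\\
w&\mapsto\sqrt s\,\sigma(x)^{-1}b\big(x+\sqrt s\,\sigma(x)w\big)
\end{split}
\end{equation}
are normalized. We put $E_x=x+\sqrt{h(x)}\,\sigma(x)B$.
\end{definition}

The coefficients (\ref{eq:rescale}) are those of $s^{-1/2}\sigma(x)^{-1}(X_{st}-x)$. They remain normalized when $s$ is decreased. A step size always exists, and one can be written down from local bounds on $a$, $a^{-1}$, $b$ and the H\"older constant of $a$.

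\begin{theorem}\label{thm:finite}
Given a step size $h$, a starting point $x_0$ and a time $T$, there is an exact algorithm for $P_T(x_0,\cdot)$. If $H$ is a measurable function with $H\ge1/h(x)$ on $E_x$ for every $x$, then the mean cost is at most
\[
C(d,\alpha)\Big(1+\E\int_0^T H(X_t)\,dt\Big).
\]
\end{theorem}

For example, if $a$, $a^{-1}$ and $b$ are bounded and $a$ is uniformly H\"older, then $h$ can be constant and the mean cost is $O(1+T)$.

To reach equilibrium we use dominated coupling from the past (Propp and Wilson 1996; Kendall and M{\o}ller 2000). Kendall (2004) observed that Markov's inequality turns a geometric Foster-Lyapunov condition into stochastic domination. After sub-sampling, the logarithm of the Lyapunov function lies below the workload of a stable queue, which does not depend on the details of the chain and can be simulated backwards in time. His theorem asserts the existence of the coupling. Carrying it out requires detailed knowledge of the sub-sampled kernel, which for a diffusion is not available. We show that evaluations of the coefficients are enough.

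\begin{theorem}\label{thm:equilibrium}
Let $V:\R^d\to[1,\infty)$ be $C^2$ and tend to infinity at infinity, and let $h$ be a step size. Suppose that, for constants $\lambda,v,K>0$ and $\theta\in(0,1)$,
\begin{equation}\label{eq:drift}
LV\le\lambda(v-V),\qquad 1/h\le KV^\theta,\qquad V\le 2V(x)\text{ on each }E_x .
\end{equation}
Then $X$ has a unique invariant probability measure $\pi$, and there is an exact algorithm for $\pi$ of finite mean cost.
\end{theorem}

The algorithm contains finitely many tuning constants. They are determined explicitly by $d$, $\alpha$, the constants in (\ref{eq:drift}), the radius of a ball containing one sub-level set of $V$, and bounds for $V$, $a$, $a^{-1}$ on a slightly larger ball.

\begin{corollary}
Suppose that $\|a\|$, $\|a^{-1}\|$, $|b|$ and the H\"older constant of $a$ are at most $K(1+|x|)^K$ on the unit ball about each $x$.
\begin{itemize}
\item[(a)] If $x\cdot b(x)$ and $\|a(x)\|$ are each at most $K(1+|x|^2)$, then $X_T$ can be sampled exactly at finite mean cost.
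\item[(b)] If $x\cdot b(x)\le K-|x|^2/K$ and $\|a(x)\|\le K(1+|x|)$, then so can $\pi$.
\end{itemize}
\end{corollary}

Indeed $h(x)=\varepsilon(1+|x|)^{-m}$ is a step size for large $m$ and small $\varepsilon$, and the diameters of the $E_x$ are then uniformly small. In case (a) all moments of $X_t$ are bounded on $[0,T]$, and we take $H$ of polynomial growth. In case (b) we take $V=(1+|x|^2)^m$ and $\theta=1/2$.

Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite} and Theorem~\ref{thm:equilibrium} in Section~\ref{sec:equilibrium}.

\section{Ellipticity implies exact simulation}\label{sec:finite}

The first task is to find an explicit minorization of the transition kernel whose residual can also be sampled. We modify Levi's parametrix so that every term of the resulting series is nonnegative, after which rejection sampling applies. Two ingredients have precedents. Truncated Levi functions give positive mean-value formulae for operators with smooth coefficients (Ermakov, Nekrutkin and Sipin 1989; compare the moving spheres of Deaconu and Herrmann 2013). Singular densities for the time increments are used to control parametrix weights by Andersson and Kohatsu-Higa (2017).

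Until the proof of Theorem~\ref{thm:finite}, assume that the coefficients are normalized and that $X_0=0$. Thus $\frac12I\le a\le\frac32I$ on $B$. In this section $C,c_0,c_1,c_2$ denote positive constants depending only on $d$ and $\alpha$. Write $g_A$ for the centred Gaussian density of covariance $A$, and $g_t$ for $g_{tI}$. Set
\[
\rho(z)=1-|z|/R,\qquad \kappa=\rho^{-2},\qquad \gamma=\alpha/8 .
\]
We shall stop $X$ at rate $\kappa$, which keeps it inside $B$.

For $\delta\in(0,1)$ let $\varphi(s)=s(1-\delta/s)_+^3$. This is a $C^2$ function vanishing on $[0,\delta]$. For $s\ge\delta$ we have $\varphi'=(1-\delta/s)^2(1+2\delta/s)$ and $\varphi''=6\delta^2s^{-3}(1-\delta/s)$. Hence
\begin{equation}\label{eq:phi}
0\le\varphi'\le1,\qquad\text{and}\qquad s-\varphi,\quad s\varphi'-\varphi,\quad s^2\varphi''\quad\text{all lie in }[0,3\delta].
\end{equation}
For $\tau>0$ and $y\in B$, put $u=\kappa(y)\tau$ and define
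\begin{align*}
G(\tau,z,y)&=\exp\big(-u-\delta u^\gamma/\gamma\big)\,g_{\tau a(y)}(z-y),\\
q(\tau,z,y)&=\rho(y)^{-d}\,\varphi\big(\rho(y)^dG(\tau,z,y)\big),\\
k(\tau,z,y)&=\big(L_z-\kappa(z)-\partial_\tau\big)\,q(\tau,z,y).
\end{align*}
No derivative falls on $a$ or $b$, so $q$ and $k$ can be evaluated at bounded cost. Finally, for $z\in B$ let
\[
\bar k(\tau,z,y)=\frac{(\kappa(z)/3)^\gamma}{\Gamma(\gamma)}\,\tau^{\gamma-1}e^{-\kappa(z)\tau/3}\,g_{4\tau}(y-z).
\]
This is a probability density in $(\tau,y)\in(0,\infty)\times\R^d$, that of a Gamma time followed by a Gaussian displacement.

\begin{lemma}\label{lem:kernels}
One can choose $\delta$ and $R$, depending only on $d$ and $\alpha$, so that:
\begin{itemize}
\item[(a)] $k$ vanishes wherever $q$ does, and $q(\tau,z,y)>0$ implies that $z\in B$ and $\frac23\le\kappa(y)/\kappa(z)\le\frac32$;
\item[(b)] $0\le k\le\frac12\bar k$ and $q\le C\bar k$;
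\item[(c)] $q(1,0,y)\ge c_1$ for $|y|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first let $\delta$ be arbitrary and take $R$ large in terms of it. Constants $C_\delta$ may depend on $\delta$ but not on $R$. Fix $y$, and put $w=(z-y)/\rho(y)$ and $\hat G=\rho(y)^dG$. Then
\begin{equation}\label{eq:gauss}
\hat G=e^{-u-\delta u^\gamma/\gamma}g_{ua(y)}(w)\le(\pi u)^{-d/2}e^{-u-|w|^2/(3u)} .
\end{equation}
Both $q$ and $k$ vanish off the set $\Omega=\{\hat G>\delta\}$. By (\ref{eq:gauss}), on $\Omega$ we have
\[
u\le C_\delta,\qquad |w|^2\le C_\delta\,u\,\ell(u),\qquad\text{where }\ell(u)=1+\log_+(1/u).
\]
In particular $|w|\le C_\delta$. Since $|\rho(z)/\rho(y)-1|\le|w|/R$, part (a) holds for large $R$.

Put $\eta=a(y)^{-1}w/u$. The heat equation for $g_{ua(y)}$ gives
\[
\rho(y)^2\big(L_z-\kappa(z)-\partial_\tau\big)\hat G=\big(\delta u^{\gamma-1}+\mathcal E\big)\hat G,
\]
where
\[
\mathcal E=\tfrac12\tr\Big[\big(a(z)-a(y)\big)\Big(\eta\eta^\top-\frac{a(y)^{-1}}u\Big)\Big]-\rho(y)\,b(z)\cdot\eta+1-\frac{\kappa(z)}{\kappa(y)} .
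\]
On $\Omega$, by (\ref{eq:normal}) and because $\gamma<\alpha/2\le1/2$,
\[
|\mathcal E|\le C_\delta\Big(R^{-\alpha}(u\ell)^{\alpha/2}\,\frac\ell u+R^{-1}\sqrt{\ell/u}+R^{-1}\Big)\le C_\delta R^{-\alpha}u^{\gamma-1}.
\]
Take $R$ so large that $|\mathcal E|\le\delta u^{\gamma-1}$ on $\Omega$. By the chain rule,
\begin{align*}
\rho(y)^{d+2}k={}&\varphi'(\hat G)\big(\delta u^{\gamma-1}+\mathcal E\big)\hat G+\tfrac12\hat G^2\varphi''(\hat G)\,\eta\cdot a(z)\eta\\
&+\frac{\kappa(z)}{\kappa(y)}\big(\hat G\varphi'(\hat G)-\varphi(\hat G)\big).
\end{align*}
By (\ref{eq:phi}) all three terms are nonnegative, and on $\Omega$ their sum is at most
\[
2\delta u^{\gamma-1}\hat G+C\delta\big(1+|w|^2/u^2\big).
\]
On $\Omega$ we also have $\delta\le\delta^{1/4}\hat G^{3/4}$. So by (\ref{eq:gauss}) the second summand is at most $C\delta^{1/4}u^{d/8}(1+1/u)e^{-3u/4}g_{4u}(w)$. As $\gamma\le d/8$, we obtain
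\[
\rho(y)^{d+2}k\le C\delta^{1/4}u^{\gamma-1}e^{-u/2}g_{4u}(w).
\]
Returning to the original variables and using (a) gives $k\le C\delta^{1/4}\bar k$. Similarly $q\le G\le Cu^{\gamma-1}e^{-u/2}g_{4\tau}(z-y)$, which together with (a) and $\kappa\ge1$ gives $q\le C\bar k$.

If $\tau=1$, $z=0$, $|y|\le1$ and $R\ge2$, then $1\le u\le4$ and $|w|\le2$, so that $\hat G\ge c_0$. Neither $C$ nor $c_0$ depends on $\delta$ or $R$. Choose $\delta\le c_0/2$ with $C\delta^{1/4}\le\frac12$, and then choose $R$ as above. This proves (b), and (c) with $c_1=c_0/8$.
\end{proof}

Let $\zeta$ be the first time at which either $X$ leaves $B$ or $\int_0^t\kappa(X_s)\,ds$ exceeds an independent unit Exponential variable. Put $Q_t(dy)=\Prob[X_t\in dy,\ t<\zeta]$. With $y_0=0$, define
\[
w_n=q(\tau_1,y_0,y_1)\prod_{i=2}^nk(\tau_i,y_{i-1},y_i),
\]
taken to be zero unless all the $\tau_i$ are positive and all the $y_i$ lie in $B$.

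\begin{lemma}\label{lem:series}
Almost surely $X_\zeta\in B$. For every $t>0$, the measure $Q_t$ is the sum over $n\ge1$ of the $y_n$-marginals of $w_n$ on $\{\tau_1+\dots+\tau_n=t\}\times B^n$. Here the simplex carries Lebesgue measure in any $n-1$ of its coordinates.
\end{lemma}

\begin{proof}
We have $\E\zeta\le\E\int_0^\zeta\kappa(X_s)\,ds\le1$. For $r<R$ let $e_r$ be the exit time from $\{|z|<r\}$. The function $\psi(z)=-\log(1-|z|^2/R^2)$ satisfies $L\psi\le C\kappa$, so $\E\psi(X_{\zeta\wedge e_r})\le C$ by It\^o's formula. Hence $\Prob[e_r\le\zeta]\to0$ as $r\uparrow R$, which is the first assertion.

Let $f\ge0$ be continuous with compact support in $B$, and set $F(\tau,z)=\int q(\tau,z,y)f(y)\,dy$. Then $F$ is $C^{1,2}$ for $\tau>0$. By Lemma~\ref{lem:kernels}(a) it vanishes for $z$ outside a fixed compact subset of $B$.

We claim that $F(\tau,\cdot)\to f$ uniformly as $\tau\downarrow0$. With $G$ in place of $q$, this follows from the substitution $y=z+\sqrt\tau w$ and the uniform continuity of $a$ and $f$. On the support of $f$, (\ref{eq:phi}) shows that $0\le G-q\le\min(G,3\delta\rho(y)^{-d})$, which is at most a constant times $\sqrt G$. The integral of $\sqrt G$ is $O(\tau^{d/4})$, and the claim follows.

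Apply It\^o's formula to $\exp(-\int_0^s\kappa(X_{s'})\,ds')\,F(t-s,X_s)$ up to time $(t-\varepsilon)\wedge e_r$, with $r$ so large that $F$ vanishes on $|z|=r$. Let $\varepsilon\downarrow0$ and then $r\uparrow R$, using monotone convergence for the term containing $k\ge0$. Since $f$ is arbitrary, the result is
\begin{equation}\label{eq:renewal}
Q_t(dy)=q(t,0,y)\,dy+(Q*k)_t(dy),
\end{equation}
where $(Q*k)_t(dy)=\big(\int_0^t\!\int Q_s(dz)\,k(t-s,z,y)\,ds\big)dy$.

Iterating (\ref{eq:renewal}) gives the first $n$ terms of the series plus the remainder $(Q*k^{*n})_t$. These remainders decrease to a measure $D_t$, and $D_t=(D*k)_t$ by dominated convergence. Since $k\le\frac12\bar k$,
\[
\int_0^\infty(Q*k^{*n})_t(B)\,dt\le2^{-n}\,\E\zeta .
\]
Thus $D_s=0$ for almost every $s$, and so $D_t=(D*k)_t=0$ for every $t$.
\end{proof}

\begin{algorithm}\label{alg:step}
Repeat the following until acceptance, where $A=A(d,\alpha)$ is a large constant.
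\begin{itemize}
\item[] Choose $(n,j)$, with $n\ge1$ and $0\le j\le n$, with probability $(7/8)^n/63$.
\item[] For $i=1,\dots,n$: if $i\ne j$, draw $(\tau_i,y_i)$ from $\bar k(\cdot,y_{i-1},\cdot)$; if $i=j$, draw $y_i$ from $g_4(\cdot-y_{i-1})$. Reject if $y_i\notin B$.
\item[] If $j=0$, put $f=\kappa(y_n)\,w_n\,\mathbf 1[\sum\tau_i<1]$.
\item[] If $j\ge1$, put $\tau_j=1-\sum_{i\ne j}\tau_i$ and $f=w_n\,\mathbf 1[\tau_j=\max_i\tau_i]$.
\item[] Accept with probability $f/(A\bar f)$, where $\bar f$ is the product of $(7/8)^n/63$ and the $n$ densities just used.
\end{itemize}
Return $(\sum\tau_i,\ y_n)$. Call the outcome \emph{direct} if $n=j=1$.
\end{algorithm}

\begin{lemma}\label{lem:step}
Algorithm~\ref{alg:step} returns a draw of $(\zeta\wedge1,X_{\zeta\wedge1})$ at mean cost at most $C$. The probability of a direct outcome with $y_1\in dy$ is $q(1,0,y)\,dy$. In particular $\Prob[\zeta\ge1]\ge c_2$.
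\end{lemma}

\begin{proof}
Write $\bar k_i=\bar k(\tau_i,y_{i-1},y_i)$. Lemma~\ref{lem:kernels} gives $w_n\le C2^{-n}\prod_i\bar k_i$, and also $\kappa(y_n)\le(3/2)^n$ when $w_n>0$. So $f/\bar f\le C(6/7)^n$ if $j=0$. If $j\ge1$ and $f>0$, then $1/n\le\tau_j\le1$, and therefore
\[
\bar k_j\le C\tau_j^{-1}g_{4\tau_j}(y_j-y_{j-1})\le Cn^{1+d/2}g_4(y_j-y_{j-1}).
\]
In this case $f/\bar f\le Cn^{1+d/2}(4/7)^n$. We can therefore choose $A$ so that $f\le A\bar f$ always.

Since $X_\zeta\in B$, the law of $(\zeta\wedge1,X_{\zeta\wedge1})$ consists of $\kappa(y)Q_t(dy)\,dt$ on $\{t<1\}$ and of $Q_1(dy)$ on $\{t=1\}$. By Lemma~\ref{lem:series}, the first part is the image of the measure with density $f$ on $\{j=0\}$. The second is the image of that on $\{j\ge1\}$, the simplex having been divided according to its largest coordinate.

Hence $f$ has total mass $1$, each trial is accepted with probability $1/A$, and the accepted trial has density $f$. A trial costs $O(n)$, which has bounded mean, so Wald's identity bounds the total cost. The last two assertions follow from the form of $f$ when $n=j=1$ and from Lemma~\ref{lem:kernels}(c).
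\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:finite})]
Define a Markov chain on $[0,T]\times\R^d$, which we call \emph{the walk}. At $(t,x)$ with $t<T$, put $s=\min(h(x),T-t)$. Apply Algorithm~\ref{alg:step} to the coefficients (\ref{eq:rescale}) to obtain $(\tau,y)$, and move to
\[
\big(t+s\tau,\ x+\sqrt s\,\sigma(x)y\big).
\]
Stop when $t=T$. By Lemma~\ref{lem:step} and the strong Markov property, the walk has the law of $(t_i,X_{t_i})_{i\ge0}$ for an increasing sequence of randomized stopping times $t_i$. During a step from $x$ the diffusion stays in $E_x$. Given the past, each step has its full duration $s$ with probability at least $c_2$.

If the walk never stopped, then by the conditional Borel--Cantelli lemma it would make infinitely many steps of full duration. This is impossible, because $X$ is bounded on $[0,T]$ and $1/h$ is locally bounded. So the walk stops, and its final position is a draw of $X_T$.

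Each step with $s=T-t$ is the last with conditional probability at least $c_2$, so the mean number of such steps is at most $1/c_2$. Over any other step, the integral of $H(X_t)$ has conditional mean at least $c_2$. The mean number of these steps is therefore at most $c_2^{-1}\E\int_0^TH(X_t)\,dt$. Each step has conditional mean cost at most $C$.
\end{proof}

\section{Geometric drift implies perfect simulation}\label{sec:equilibrium}

In dominated coupling from the past the dominating process is drawn first, and the target must then be drawn conditionally on it. We need to do this knowing only upper bounds for the relevant probabilities. The tool is the Bernoulli factory of Huber (2016): given $C>1$, $\varepsilon\in(0,1)$ and independent coins of unknown bias $r\le(1-\varepsilon)/C$, it produces a coin of bias $Cr$ using on average at most $9.5\,C/\varepsilon$ tosses, with bounded work per toss. Earlier uses of such factories for equilibrium sampling include Asmussen, Glynn and Thorisson (1992), Flegal and Herbei (2012), and, for uniformly ergodic chains, Lee, Doucet and {\L}atuszy\'nski (2014).

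\begin{lemma}\label{lem:split}
Let $0<p\le\frac12$. Suppose that a law $\mu$ can be sampled, and the sample tested for membership of a set $F$, at mean cost $c\ge1$. If $\mu(F)\le p/2$, then
\[
\mu=p\,\mu_{\mathrm{head}}+(1-p)\,\mu_{\mathrm{tail}},\qquad\mu_{\mathrm{tail}}(F)=0,
\]
where $\mu_{\mathrm{head}}$ and $\mu_{\mathrm{tail}}$ can each be sampled at mean cost $O(c/p)$.
\end{lemma}

\begin{proof}
Put $r=\mu(F)$. Let $\mu_{\mathrm{tail}}=\mu(\cdot\mid F^c)$, sampled by rejection. For $\mu_{\mathrm{head}}$, use the factory with $\varepsilon=\frac12$ to toss a coin of bias $r/p$. On success sample $\mu(\cdot\mid F)$ by rejection, and otherwise sample $\mu_{\mathrm{tail}}$. The mixture gives weight $r$ to $\mu(\cdot\mid F)$, so it equals $\mu$. Rejection sampling on $F$ takes $1/r$ draws on average but is needed only with probability $r/p$. So the mean number of draws from $\mu$ is at most $19/p+1/p+2$, and Wald's identity applies.
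\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:equilibrium})]
Constants may now depend on all the data.

\medskip\noindent\emph{The dominating queue.}
Fix $\theta'\in(\theta,1)$. Choose $M\ge64$ so large that
\[
p=16/M\quad\text{and}\quad\xi=p/(1-p)\qquad\text{satisfy}\qquad M^{\theta'}\xi<1 .
\]
Let $N_n$, $n\in\mathbb Z$, be independent, each distributed as the number of heads before the first tail for a coin of bias $p$. Consider
\begin{equation}\label{eq:queue}
Y_n=(U_{n-1}-1)_+,\qquad U_n=Y_n+N_n .
\end{equation}
This is a lattice version of Kendall's $D/M/1$ workload. If $\Prob[U_{n-1}=j]=(1-\xi)\xi^j$ for $j\ge0$, then $Y_n$ and $N_n$ have generating functions
\[
\frac{(1-\xi)(1+\xi-\xi s)}{1-\xi s}\qquad\text{and}\qquad\frac1{1+\xi-\xi s}.
\]
So this geometric law is invariant, and we take $U$ to be stationary. Given $U_n=j$, the probability that $U_{n-1}=i$ is proportional to $\xi^ip^{\,j-(i-1)_+}$ for $0\le i\le j+1$. Thus $U$ can be simulated backwards, at cost $O(U_n+1)$ per step.

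\medskip\noindent\emph{Sub-sampling.}
At a minimum point $x_*$ of $V$ we have $LV\ge0$, so $1\le V(x_*)\le v$. Let $S=\{V\le vM^2\}$. Choose $r_0$ with $S\subseteq\{|x|\le r_0\}$, and put $D=\{|x|\le r_0+1\}$. Choose $r_1\in(0,1]$ with $a\ge9r_1^2I$ on $D$, and then an integer $m$ such that
\[
1/m\le\inf_Dh,\qquad e^{\lambda/m}\le2,\qquad r_0/\sqrt m\le r_1 .
\]
Replace $h$ by $\min(h,1/m)$. This preserves (\ref{eq:drift}) with a larger $K$, and makes $h=1/m$ on $D$. Finally choose $T>1$ with
\begin{equation}\label{eq:T}
e^{-\lambda T}\le M^{-2},\qquad e^{-\lambda(T-1)}\sup_DV\le v .
\end{equation}
We shall couple the chain with kernel $P_T$ to the queue. Each of its transitions is a run of the walk over $[0,T]$.

\medskip\noindent\emph{Markov's inequality, one level at a time.}
Put
\[
Z(t,x)=e^{-\lambda(T-t)}V(x)+\big(1-e^{-\lambda(T-t)}\big)v .
\]
By (\ref{eq:drift}), $(\partial_t+L)Z\le0$. Hence $Z$ is a positive supermartingale along the diffusion, and so also along the walk. One step of the walk multiplies $Z$ by at most $2e^{\lambda/m}\le4$.

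A \emph{stage of level $\ell\ge0$} starts from a point where $Z\le2vM^\ell$. It runs the walk until $t=T$ or $Z>\frac12vM^{\ell+1}$, and is empty if it starts at $t=T$. We say that it \emph{escapes} if its final value of $Z$ exceeds $\frac12vM^{\ell+1}$. Stages have three properties.
\begin{itemize}
\item[(i)] The probability of escape is at most $4/M=p/4$, by optional stopping and Markov's inequality.
\item[(ii)] At the end $Z\le2vM^{\ell+1}$, so a stage of level $\ell+1$ can follow. If there is no escape, then the stage ends with $t=T$ and $V=Z\le vM^{\ell+1}$.
\item[(iii)] The mean cost is at most $CM^{\theta\ell}$. Indeed every step starts where $V\le e^{\lambda T}vM^{\ell+1}$, and there $1/h\le CM^{\theta\ell}$. So there are at most $1+CTM^{\theta\ell}$ steps of full duration, and each step has full duration with conditional probability at least $c_2$.
\end{itemize}

\noindent\emph{Regeneration.}
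We detect regeneration retrospectively, as in Mykland, Tierney and Yu (1995). Let $\nu$ be uniform on $\{|y|\le r_1/\sqrt m\}$. For $x\in S$ let $\chi_x(y_1,\dots,y_m)$ be the joint density of the points
\[
y_i=(1-i/m)x+\eta_i,\qquad\text{with }\eta_1,\dots,\eta_m\text{ independent of law }\nu .
\]
Put $y_0=x$. These points lie in $D$ and satisfy $|y_i-y_{i-1}|\le3r_1/\sqrt m$, whence
\[
\big|\sqrt m\,\sigma(y_{i-1})^{-1}(y_i-y_{i-1})\big|\le1 .
\]
Let $\omega_x(y_1,\dots,y_m)$ be the sub-probability density for the walk from $(0,x)$ to begin with $m$ direct steps through these points. By Lemma~\ref{lem:step} it is an explicit product of rescaled values of $q$. By Lemma~\ref{lem:kernels}(c) it is at least $(c_1m^{d/2}/\sup_D\det\sigma)^m$ on the support of $\chi_x$. So there is $\beta\in(0,\frac12]$ with $\beta\chi_x\le\omega_x$ for all $x\in S$.

By (\ref{eq:T}), $Z(i/m,y_i)\le2v$ for $0\le i\le m$. A stage of level $0$ from $(0,x)$ therefore cannot end while following such a path. If its first $m$ steps are direct and lie in the support of $\chi_x$, we \emph{mark} the stage with probability $\beta\chi_x/\omega_x$. For every $x\in S$ the stage is marked with probability exactly $\beta$. Given that it is marked, the walk is at time $1$ after $m$ steps, and its position has law $\nu$.

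The stage conditioned to be unmarked can be sampled by rejection. It satisfies (ii) and (iii), and its probability of escape is at most $p/2$. Thus Lemma~\ref{lem:split}, with $F$ the event of escape, applies both to ordinary stages and to this conditioned one.

\medskip\noindent\emph{The coupled transition.}
Let $I_n$ be independent Bernoulli($\beta$) variables, independent of the queue. Put $A_n=\{V\le vM^{Y_n+2}\}$. For $x\in A_n$, (\ref{eq:T}) gives $Z(0,x)\le2vM^{Y_n}$.

Define $\Phi_n(x)$, using fresh randomness, as follows. Starting from $(0,x)$, run successive stages of levels $Y_n,Y_n+1,\dots,U_n$. Draw the first $N_n$ of them from their laws $\mu_{\mathrm{head}}$ and the last from its law $\mu_{\mathrm{tail}}$. Return the final position. When $Y_n=0$, so that $A_n=S$, make the following change:
\begin{itemize}
\item if $I_n=1$, start from $(1,y)$ with $y\sim\nu$, instead of from $(0,x)$;
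\item if $I_n=0$, take the law $\mu$ of the first stage to be the one conditioned to be unmarked.
\end{itemize}
Call $n$ a \emph{coalescence time} if $Y_n=0$ and $I_n=1$. At such a time $\Phi_n(x)$ does not depend on $x$.

The last stage never escapes. So by (ii) it ends at time $T$ with $V\le vM^{U_n+1}\le vM^{Y_{n+1}+2}$. This is the required domination:
\begin{equation}\label{eq:domination}
\Phi_n(x)\in A_{n+1}\qquad\text{for }x\in A_n .
\end{equation}

We next check that $\Phi_n(x)$ has law $P_T(x,\cdot)$, given all the variables of index less than $n$. Those variables determine $Y_n$ and are independent of $(N_n,I_n)$. Generate $N_n$ by tossing one coin of bias $p$ before each stage. By Lemma~\ref{lem:split}, averaging over that coin gives the stage its law $\mu$. If $Y_n>0$, the stages therefore join up to form a run of the walk, and the claim follows. If $Y_n=0$, the output has the law of the endpoint of the walk given that its first stage is marked (when $I_n=1$) or unmarked (when $I_n=0$). These cases have the correct probabilities $\beta$ and $1-\beta$, so the claim holds again.

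\begin{algorithm}\label{alg:cftp}
\begin{itemize}
\item[]
\item[] Draw $U_{-1}$ from its geometric law.
\item[] Simulate $U$ and $I$ backwards until the latest coalescence time $-\tau\le-1$ is found.
\item[] Compute the common value of $\Phi_{-\tau}$.
\item[] Apply $\Phi_{-\tau+1},\dots,\Phi_{-1}$ in turn, and return the result.
\end{itemize}
\end{algorithm}

\noindent\emph{Cost.}
Let $J_n$ be the number of $i\in\{-n,\dots,-1\}$ with $U_i=0$. Each such $i$ has $Y_i=0$. By (\ref{eq:queue}), $U_i-U_{i-1}=N_i-1+\mathbf 1[U_{i-1}=0]$, and summation gives
\[
J_n\ge n-U_{-n}-(N_{-n+1}+\dots+N_0).
\]
The variables on the right are geometric, and $\E N_i=\xi\le\frac13$. So $\Prob[J_n<n/2]$ decays exponentially in $n$. The same is then true of
\[
\Prob[\tau>n]\le\Prob[J_n<n/2]+(1-\beta)^{n/2}.
\]
By (iii) and Lemma~\ref{lem:split}, the mean cost of computing $\Phi_n(x)$, given $U$ and $I$, is at most $CM^{\theta U_n}$, uniformly over $x\in A_n$. This bound also covers the backward step. By H\"older's inequality the total mean cost is at most
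\[
C\sum_{n\ge1}\E\big[M^{\theta U_{-n}};\,\tau\ge n\big]\le C\big(\E M^{\theta'U_0}\big)^{\theta/\theta'}\sum_{n\ge1}\Prob[\tau\ge n]^{1-\theta/\theta'} .
\]
This is finite because $M^{\theta'}\xi<1$.

\medskip\noindent\emph{Exactness.}
The point $x_*$ lies in every $A_n$. So by (\ref{eq:domination}) the composition $\Phi_{-1}\circ\dots\circ\Phi_{-n}(x_*)$ is defined, and it has law $P_{nT}(x_*,\cdot)$. It equals the output of Algorithm~\ref{alg:cftp} whenever $n\ge\tau$. Hence $P_{nT}(x_*,\cdot)$ converges in total variation to the law $\pi$ of the output, and $\pi P_T=\pi$.

Off $S$ we have $P_TV\le Z(0,\cdot)\le2M^{-2}V$, so the chain with kernel $P_T$ reaches $S$ from every point. On $S$ we have $P_T(x,\cdot)\ge\beta\,\nu P_{T-1}$. The chain is therefore irreducible, and has at most one invariant probability measure (Meyn and Tweedie 1993, Chapter 10). For each $t$ the measure $\pi P_t$ is invariant for $P_T$, so it equals $\pi$. Thus $\pi$ is the unique invariant law of $X$.
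\end{proof}

The division into stages is what keeps the cost finite. If each possible jump of the queue were handled by a single factory, then a jump of probability $p_j$ would call for about $1/p_j$ runs, and the resulting bound $\sum_jp_j/p_j$ would diverge. The walk changes $Z$ by a bounded factor and the geometric law has no memory, so a jump of size $j$ can instead be handled by $j$ factories of fixed gain.

\section{Counter-example}

Algorithm~\ref{alg:cftp} uses the numerical value of $v$ in (\ref{eq:drift}). Some such information is indispensable, even in one dimension. The argument is of the kind used by Asmussen, Glynn and Thorisson (1992).

Let $\mathcal C$ be the class of diffusions on $\R$ with $a=1$ and smooth $b$, such that $|b|\le1$ and $b(x)=-\operatorname{sign}(x)$ outside some bounded set. Every member satisfies (\ref{eq:drift}) with $V=\cosh$, $\lambda=\frac14$ and one common constant $h$. Only $v$ varies from member to member.

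\begin{lemma}
No algorithm which has access to $b$ only through evaluations is exact for the equilibrium law of every member of $\mathcal C$.
\end{lemma}

\begin{proof}
Run such an algorithm on one member, with drift $b_0$. Since it halts, there is $r$ such that with probability at least $\frac12$ all its evaluation points and its output lie in $[-r,r]$. The same then holds for every drift $b$ agreeing with $b_0$ on $[-r,r]$, so the equilibrium law of each such member gives mass at least $\frac12$ to $[-r,r]$. Choose one with $b=1$ on $[r+1,r']$. Its equilibrium density is proportional to $\exp(2\int_0^xb)$, so the mass of $[-r,r]$ tends to zero as $r'\to\infty$. This is a contradiction.
\end{proof}

\section{Conclusion}

An elliptic diffusion in any dimension can be sampled exactly from evaluations of its coefficients. Under the stated growth and drift conditions the mean cost is finite, both at a fixed time and in equilibrium. The positive parametrix supplies an explicit minorization and a walk with bounded steps, and these two properties allow Kendall's dominating queue to be coupled to the diffusion by an algorithm.

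We make no claim of practical efficiency. The constants grow quickly with $d$, and the regeneration probability $\beta$ is very small. Two questions remain: whether the cost at a fixed time can be made polynomial in the dimension, and whether ellipticity can be weakened to H\"ormander's condition.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Andersson, P. and A. Kohatsu-Higa (2017). Unbiased simulation of stochastic differential equations using parametrix expansions. \emph{Bernoulli} 23, 2028--2057.
\item Asmussen, S., P. W. Glynn and H. Thorisson (1992). Stationarity detection in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.} 2, 130--157.
\item Bally, V. and A. Kohatsu-Higa (2015). A probabilistic interpretation of the parametrix method. \emph{Ann. Appl. Probab.} 25, 3095--3138.
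\item Beskos, A., O. Papaspiliopoulos and G. O. Roberts (2006). Retrospective exact simulation of diffusion sample paths with applications. \emph{Bernoulli} 12, 1077--1098.
\item Beskos, A. and G. O. Roberts (2005). Exact simulation of diffusions. \emph{Ann. Appl. Probab.} 15, 2422--2444.
\item Blanchet, J. and F. Zhang (2020). Exact simulation for multivariate It\^o diffusions. \emph{Adv. Appl. Probab.} 52, 1003--1034.
\item Chen, N. and Z. Huang (2013). Localization and exact simulation of Brownian motion-driven stochastic differential equations. \emph{Math. Oper. Res.} 38, 591--616.
\item Deaconu, M. and S. Herrmann (2013). Hitting time for Bessel processes: walk on moving spheres algorithm (WoMS). \emph{Ann. Appl. Probab.} 23, 2259--2289.
\item Ermakov, S. M., V. V. Nekrutkin and A. S. Sipin (1989). \emph{Random Processes for Classical Equations of Mathematical Physics}. Kluwer.
\item Flegal, J. M. and R. Herbei (2012). Exact sampling for intractable probability distributions via a Bernoulli factory. \emph{Electron. J. Stat.} 6, 10--37.
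\item Glynn, P. W. and C.-H. Rhee (2014). Exact estimation for Markov chain equilibrium expectations. \emph{J. Appl. Probab.} 51A, 377--389.
\item Henry-Labord\`ere, P., X. Tan and N. Touzi (2017). Unbiased simulation of stochastic differential equations. \emph{Ann. Appl. Probab.} 27, 3305--3341.
\item Huber, M. (2016). Nearly optimal Bernoulli factories for linear functions. \emph{Combin. Probab. Comput.} 25, 577--591.
\item Kendall, W. S. (2004). Geometric ergodicity and perfect simulation. \emph{Electron. Commun. Probab.} 9, 140--151.
\item Kendall, W. S. and J. M{\o}ller (2000). Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes. \emph{Adv. Appl. Probab.} 32, 844--865.
\item Lee, A., A. Doucet and K. {\L}atuszy\'nski (2014). Perfect simulation using atomic regeneration with application to sequential Monte Carlo. arXiv:1407.5770.
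\item Meyn, S. P. and R. L. Tweedie (1993). \emph{Markov Chains and Stochastic Stability}. Springer.
\item Mykland, P., L. Tierney and B. Yu (1995). Regeneration in Markov chain samplers. \emph{J. Amer. Statist. Assoc.} 90, 233--241.
\item Propp, J. G. and D. B. Wilson (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} 9, 223--252.
\item Stroock, D. W. and S. R. S. Varadhan (1979). \emph{Multidimensional Diffusion Processes}. Springer.
\end{list}

\end{document}
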